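\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\F{{\mathcal F}}
\newcommand\HH{{\mathcal A}}
\newcommand\LL{{\mathcal L}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\ind{\operatorname{ind}}
\newcommand\fp{\operatorname{f.p.}}

\title{Admissibility and real zeros for exceptional Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exceptional Jacobi operator has a formal weight $(1-x)^a(1+x)^b/\tau^2$, where $\tau$ is a polynomial. When $a$ and $b$ are not negative integers, we prove that the number of polynomial eigenfunctions with nonpositive formal norm equals the number of zeros of $\tau$ in $(-1,1)$ plus two explicit endpoint terms. Here a zero of multiplicity $m(m+1)/2$ counts $\lceil m/2\rceil$ times, and no other multiplicities occur. The case in which both sides vanish proves Dur\'an's conjecture that Jacobi admissibility is equivalent to regularity of the weight, and gives the regularity criterion announced by Garc\'{\i}a-Ferrero, G\'omez-Ullate and Milson. For the Wronskians of Jacobi polynomials attached to a pair of finite sets we also count the zeros in $(1,\infty)$ and $(-\infty,-1)$. This extends the three Hilbert--Klein formulas to Wronskians of any size.
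\end{abstract}

\section{Introduction}
Exceptional Jacobi polynomials are eigenfunctions of a second order differential operator whose degrees miss finitely many values. They are formally orthogonal with respect to a weight
\begin{equation}\label{weight}
\frac{(1-x)^a(1+x)^b}{\tau(x)^2},\qquad -1<x<1,
\end{equation}
where $\tau$ is a polynomial with $\tau(\pm1)\ne0$. The weight is called \emph{regular} if $a,b>-1$ and $\tau$ has no zeros in $[-1,1]$. Since $\tau$ is a determinant of arbitrary size, regularity is not visible from its definition. The aim of this paper is to count the real zeros of $\tau$, whether or not the weight is regular.

In \cite{Du}, Dur\'an obtained a large class of examples as limits of exceptional Hahn polynomials. They depend on real numbers $\alpha,\beta$ and on a pair $\F=(F_1,F_2)$ of finite sets of positive integers, with $k_1$ and $k_2$ elements. For them $a=\alpha+k$, $b=\beta+k_1-k_2$, where $k=k_1+k_2$, and $\tau$ is the Wronskian $\Omega_\F^{\alpha,\beta}$ in (\ref{omega}) below. He called $\alpha,\beta,\F$ \emph{Jacobi admissible} when an explicit sequence $\HH_\F^{\alpha,\beta}(n)$, see (\ref{adm}), is nonnegative. He proved that regularity implies admissibility and conjectured the converse. He established the converse when $F_1=\emptyset$, and when $\alpha+\beta+s_\F+1>0$, where $s_\F$ is the least positive integer not in $F_1$ \cite[Section 6]{Du}. The problem of removing this restriction is raised again in \cite[Section 2.2]{Bo}.

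All exceptional Jacobi operators, including those with continuous parameters, were later classified by Garc\'{\i}a-Ferrero, G\'omez-Ullate and Milson \cite{GGM1,GGM2}. In \cite{GGM2} they announce that regularity amounts to the positivity of all the formal norms, and that it implies completeness. The proof is deferred to another paper, which to our knowledge has not appeared.

Less is known about the number of zeros. For a single Jacobi polynomial, the formulas of Hilbert and Klein give the number in each of the intervals $(-\infty,-1)$, $(-1,1)$ and $(1,\infty)$ \cite[Theorem 6.72]{Sz}. For Wronskians, Garc\'{\i}a-Ferrero and G\'omez-Ullate \cite{GG} extended the Krein--Adler theorem \cite{Ad,Kr} and counted the zeros in $(-1,1)$ when $F_2=\emptyset$, for almost all $\alpha,\beta$ in the classical range.

We proceed as follows. Section 2 fixes the notation and defines the formal norms as finite part integrals. In Section 3 we treat an arbitrary exceptional Jacobi operator for which $a$ and $b$ are not negative integers. Each zero $\zeta$ of $\tau$ has multiplicity $m_\zeta(m_\zeta+1)/2$ for a positive integer $m_\zeta$. For an open interval $J$ and a real number $a$ we write
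\begin{equation}\label{Z}
Z(\tau;J)=\sum_{\zeta\in J,\ \tau(\zeta)=0}\lceil m_\zeta/2\rceil,\qquad
\kappa(a)=\#\{s\in\NN:2s+a+1<0\},
\end{equation}
where $\NN=\{0,1,\dots\}$. In particular, simple and triple zeros count once. We prove (Theorem \ref{main}) that the number of polynomial eigenfunctions with nonpositive norm is exactly
$$
Z(\tau;(-1,1))+\kappa(a)+\kappa(b).
$$
The proof does not use the classification. The regularity criterion is the case in which this number is zero (Corollary \ref{reg}).

Section 4 collects the facts we need on Darboux transforms. In Section 5 we deduce that
$$
Z(\Omega_\F^{\alpha,\beta};(-1,1))=\#\{n\in\NN:\HH_\F^{\alpha,\beta}(n)<0\}-\kappa(\alpha+k)-\kappa(\beta+k_1-k_2)
$$
for all the parameters allowed in \cite{Du} (Theorem \ref{inner}). Dur\'an's conjecture follows (Corollary \ref{conj}). In Section 6 we obtain equally explicit formulas for the two unbounded intervals (Theorem \ref{outer}). No simplicity assumption on the zeros is made anywhere.

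Several ideas used here are due to other authors. Grinevich and Novikov \cite{GN} showed that singular soliton operators are symmetric for an indefinite inner product, to which a real pole $m(m+1)/x^2$ contributes $\lceil m/2\rceil$ negative squares. Haese-Hill, Halln\"as and Veselov \cite{HHV} brought this point of view to exceptional Hermite polynomials, and described their span by local conditions. Norms for singular weights were computed by contour integration in \cite{KMO,DP,Du}. The link between the Jacobi operator on $(1,\infty)$ and the Wilson weight goes back to Koornwinder \cite{Ko}. Our main contribution is the exact computation of the number of negative squares on spaces of rational functions (Lemma \ref{index}), and its comparison with the spectral data on each interval.

\section{Preliminaries}
We write $\ZZ_-=\{-1,-2,\dots\}$. The order $\ord_\xi u$ of a meromorphic function is negative at a pole. The degree of a rational function is that of its numerator minus that of its denominator. For a real linear space $X$ with a symmetric bilinear form, the \emph{index} $\ind X$ is the supremum of the dimensions of its negative definite subspaces.

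\subsection{Finite part integrals}
Let $J$ be $(-1,1)$ or $(1,\infty)$, and let $\Sigma\subset\overline J$ be a finite set containing the finite endpoints of $J$. Near $\xi\in\Sigma$ we use the variable $t=x-\xi$ if $\xi\in J$, and $t=|x-\xi|$ if $\xi$ is an endpoint.

Let $\Phi$ be continuous on $J\setminus\Sigma$, and integrable at infinity if $J$ is unbounded. Assume that near each $\xi\in\Sigma$ it has a convergent expansion $\sum_{j\ge j_0}C_jt^{\gamma_\xi+j}$, with $\gamma_\xi=0$ at interior points and with no term $t^{-1}$ at endpoints. Put
$$
[\Phi]_{\xi,\epsilon}=\begin{cases}
\sum_jC_j\,\epsilon^{\gamma_\xi+j+1}/(\gamma_\xi+j+1),&\text{if $\xi$ is an endpoint},\\[2pt]
2\sum_{j\ \mathrm{even}}C_j\,\epsilon^{j+1}/(j+1),&\text{if $\xi\in J$}.
\end{cases}
$$
With $J_\epsilon=\{x\in J:\operatorname{dist}(x,\Sigma)\ge\epsilon\}$, Hadamard's finite part is
$$
\fp\int_J\Phi=\int_{J_\epsilon}\Phi+\sum_{\xi\in\Sigma}[\Phi]_{\xi,\epsilon}.
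$$
It depends neither on $\Sigma$ nor on the small number $\epsilon>0$, and it is the ordinary integral when $\Phi$ is integrable. Termwise differentiation gives
\begin{equation}\label{parts}
\fp\int_J\Psi'=0
\end{equation}
whenever $\Psi$ is smooth on $J\setminus\Sigma$, has power expansions of the above form without constant term at the finite endpoints, and tends to $0$ at infinity if $J$ is unbounded.

For real $a,b\notin\ZZ_-$ put $w=w_{a,b}=|1-x|^a(1+x)^b$ and $\rho=(a+b+1)/2$. Let $\mathcal R^J_{a,b}$ be the space of real rational functions $u$ with no pole at the finite endpoints of $J$ and, if $J$ is unbounded, with $\deg u+\rho<0$. On this space we define
$$
\langle u,v\rangle=\langle u,v\rangle_{a,b}=\fp\int_Juvw.
$$
Here $\gamma_1=a$ and $\gamma_{-1}=b$.

\subsection{Exceptional Jacobi operators}
For a real polynomial $\tau$ with $\tau(\pm1)\ne0$ let $D=D_{\tau;a,b}$ be the operator
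\begin{equation}\label{D}
Du=-\frac1w\big((1-x^2)wu'\big)'+\Big(\rho^2-2(1-x^2)\Big(\frac{\tau'}{\tau}\Big)'+2x\frac{\tau'}\tau\Big)u.
\end{equation}
Its coefficients are rational, with finite poles only at the zeros of $\tau$.

\begin{definition}
By an \emph{eigenpolynomial} of $D$ we mean a real polynomial $p\ne0$ such that $p/\tau$ is an eigenfunction of $D$. Its \emph{norm} is the real number $\langle p/\tau,p/\tau\rangle$, computed on $(-1,1)$. The operator $D$ is \emph{exceptional} if it has eigenpolynomials of all but finitely many degrees.
\end{definition}

The norm is thus the finite part of the integral of $p^2$ against (\ref{weight}). Every exceptional Jacobi operator takes the form (\ref{D}) after a gauge transformation and the addition of a constant \cite[Section 2]{GGM2}, so no generality is lost.

Expanding at infinity, we find for rational $u$ that
\begin{equation}\label{triang}
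Du=(\deg u+\rho)^2u+\text{terms of lower degree}.
\end{equation}
Hence $D$ preserves $\mathcal R^J_{a,b}$. It is symmetric on this space, by (\ref{parts}) with $\Psi=(1-x^2)w(u'v-uv')$.

With $x=\cos\theta$ and $\chi_{a,b}=(1-x)^{a/2+1/4}(1+x)^{b/2+1/4}$, the normal form of the Jacobi equation \cite[(4.24.2)]{Sz} gives
\begin{equation}\label{liou}
\chi_{a,b}D\chi_{a,b}^{-1}=-\partial_\theta^2+\frac{a^2-1/4}{2(1-x)}+\frac{b^2-1/4}{2(1+x)}-2\partial_\theta^2\log\tau .
\end{equation}

\subsection{Pairs of finite sets and admissibility}\label{pairs}
Let $\F=(F_1,F_2)$ be a pair of finite sets of positive integers. Put $\ell=\max F_2+1$, with $\ell=0$ if $F_2=\emptyset$. Whenever we deal with $\F$, we assume
\begin{equation}\label{H}
\alpha,\ \beta-\ell,\ \alpha+\beta\notin\ZZ_-,\qquad \beta-\alpha\notin\{j\in\ZZ:1\le j\le2\ell-1\}.
\end{equation}
These conditions follow from the standing assumptions (3.1) and (3.2) of \cite{Du}. They remain true when elements are removed from $F_1$ or $F_2$. We set
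$$
a=\alpha+k,\quad b=\beta+k_1-k_2,\quad c=\frac{\alpha+\beta+1}2,\quad d=\frac{\alpha-\beta+1}2 .
$$
By (\ref{H}), neither $a$ nor $b$ belongs to $\ZZ_-$.

Let $\phi_1,\dots,\phi_k$ be the functions
$$
P_f^{\alpha,\beta}\quad(f\in F_1),\qquad (1+x)^{-\beta}P_f^{\alpha,-\beta}\quad(f\in F_2),
$$
in any order. They are eigenfunctions of the classical operator $D_0=D_{1;\alpha,\beta}$, with eigenvalues $(f+c)^2$ and $(f+d)^2$, respectively. We call these eigenvalues $\mu_1,\dots,\mu_k$. They are distinct by (\ref{H}). Define
\begin{equation}\label{omega}
\Omega=\Omega_\F^{\alpha,\beta}=(1+x)^{k_2(\beta+k_1)}\Wr(\phi_1,\dots,\phi_k),\qquad \Pi(t)=\prod_{i=1}^k(\mu_i-t).
\end{equation}
Up to sign, $\Omega$ is the polynomial of the same name in \cite{Du}, and under (\ref{H}) it satisfies $\Omega(\pm1)\ne0$. See the product formulas in \cite[Lemma 5.1]{Du}, and \cite[Section 2.2]{Bo}.

Finally, put
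\begin{align}\label{adm}
\HH_\F^{\alpha,\beta}(n)={}&\prod_{f\in F_1}(n-f)(n+f+\alpha+\beta+1)\prod_{f\in F_2}(n+\beta-f)(n+f+\alpha+1)\\
\nonumber&\times\frac{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{(2n+\alpha+\beta+1)\Gamma(n+\alpha+\beta+1)}.
\end{align}
The first line of the right hand side is $(-1)^k\Pi((n+c)^2)$. For $n\in\NN$, the number $\HH_\F^{\alpha,\beta}(n)$ vanishes exactly when $n\in F_1$. Jacobi admissibility means that it is nonnegative for all $n\in\NN$.

\subsection{Wilson's integral}
We abbreviate $\Gamma(t\pm z)=\Gamma(t+z)\Gamma(t-z)$. If no sum $t_i+t_j$, $1\le i\le j\le4$, belongs to $-\NN$, then \cite[Section 2]{Wi}
\begin{equation}\label{wilson}
\frac1{4\pi i}\int_{\mathcal C}\frac{\prod_{j=1}^4\Gamma(t_j\pm z)}{\Gamma(\pm2z)}\,dz=\frac{\prod_{i<j}\Gamma(t_i+t_j)}{\Gamma(t_1+t_2+t_3+t_4)}.
\end{equation}
The contour $\mathcal C$ is the imaginary axis, run upwards and deformed so as to leave the points $t_j+\NN$ on its right and their negatives on its left.

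\section{Counting negative squares}
In this section $D=D_{\tau;a,b}$ is an exceptional operator and $a,b\notin\ZZ_-$. For a zero $\zeta\in\CC$ of $\tau$ of multiplicity $\nu$, let $\LL_\zeta$ be the space of meromorphic germs $u$ at $\zeta$ such that $\ord_\zeta D^ju\ge-\nu$ for all $j\ge0$. It is invariant under $D$, and it contains $p/\tau$ for every eigenpolynomial $p$.

The first lemma is a form of the known trivial monodromy property (see \cite{DG,GGM1}). We give a direct proof.

\begin{lemma}\label{local}
There is a positive integer $m=m_\zeta$ with $\nu=m(m+1)/2$. The set of orders of the nonzero elements of $\LL_\zeta$ is
$$
\{-m,-m+2,\dots,m-2\}\cup\{m,m+1,m+2,\dots\}.
$$
Moreover, $\LL_\zeta$ contains every germ of order at least $m$, and it has codimension $\nu$ in the space of germs of order at least $-\nu$.
\end{lemma}

\begin{proof}
Let $S$ be the set of orders. It is bounded below. The complex span $V$ of the eigenfunctions $p/\tau$ has finite codimension in $\tau^{-1}\CC[x]$. No nontrivial combination of the powers $(x-\zeta)^s$, $s\in\NN\setminus S$, belongs to $V$. Therefore $S$ contains all large integers.

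From (\ref{D}),
$$
D(x-\zeta)^s=(1-\zeta^2)\big(2\nu-s(s-1)\big)(x-\zeta)^{s-2}+O\big((x-\zeta)^{s-1}\big).
$$
So $s\in S$ implies $s-2\in S$, unless $s(s-1)=2\nu$. The least even and the least odd element of $S$ must then be the two roots of this equation. We write them as $-m$ and $m+1$, with $m\ge1$. Descending in steps of two from the large integers gives $S=(-m+2\NN)\cup(m+1+2\NN)$, as stated.

Let $\ord_\zeta u\ge m$ and $j\ge0$. Since all orders from $m$ on occur, we can write $u=v+r$ with $v\in\LL_\zeta$ and $\ord_\zeta r\ge2j$. Then $D^ju=D^jv+D^jr$ has order at least $-\nu$. Hence $u\in\LL_\zeta$. Finally, exactly $m$ of the $\nu+m$ integers $-\nu,\dots,m-1$ belong to $S$, which gives the codimension.
\end{proof}

We use two kinds of spaces of real rational functions. In both, the functions are required to belong to $\LL_\zeta$ at every zero $\zeta$ of $\tau$.
\begin{itemize}
\item $X$ consists of those with no finite poles other than zeros of $\tau$. It carries the bilinear form of $J=(-1,1)$.
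\item For a positive integer $M>\rho$, $X_M$ consists of those of degree at most $-M$ with no poles other than $-1$ and zeros of $\tau$. It carries the bilinear form of $J=(1,\infty)$.
\end{itemize}

\begin{lemma}\label{index}
We have
$$
\ind X=Z(\tau;(-1,1))+\kappa(a)+\kappa(b),\qquad \ind X_M=Z(\tau;(1,\infty))+\kappa(a).
$$
\end{lemma}

\begin{proof}
Let $Y$ be either space. Put $y=x$ if $Y=X$, and $y=1/(1+x)$ if $Y=X_M$. Let $\Sigma$ consist of the finite endpoints of $J$ and the zeros of $\tau$ in $J$. Call a pair $(\xi,s)$ \emph{singular} in the following two cases:
\begin{itemize}
\item $\xi\in J$ is a zero of $\tau$, $s\in-m_\xi+2\NN$ and $s<0$;
\item $\xi$ is a finite endpoint of $J$, $s\in\NN$ and $2s+\gamma_\xi+1<0$.
\end{itemize}
List the singular pairs as $(\xi_i,s_i)$, $i=1,\dots,K$. By (\ref{Z}), the claim is that $\ind Y=K$. Note that the numbers $\eta_i=-s_i-(\gamma_{\xi_i}+1)/2$ are positive.

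Fix an integer $L>\deg\tau+|a|+|b|$. If $u\in Y$ and $\ord_\xi v\ge L$, $\xi\in\Sigma$, then $uvw$ is bounded near $\xi$. For each $i$ choose $u_i\in Y$ such that $u_i=t^{s_i}(1+O(t))$ at $\xi_i$, and such that $u_i$ has order at least $L$ at all other points of $\Sigma$ and all other zeros of $\tau$. This is possible because, by Lemma \ref{local}, the required orders occur in $\LL_\zeta$, and membership in $\LL_\zeta$ depends on finitely many Laurent coefficients. Hermite interpolation then gives a real solution of the form $p(y)/\tau$ or $y^Mp(y)/\tau$, respectively.

\medskip
\emph{Upper bound.} Let $u\in Y$. By subtracting multiples of the $u_i$, in increasing order of $s_i$, we arrange that $(\xi,\ord_\xi u)$ is singular for no $\xi\in\Sigma$. Then $u$ has no pole in $J$, by Lemma \ref{local}. At an endpoint we have $2\ord_\xi u+\gamma_\xi+1>0$, equality being excluded by $a,b\notin\ZZ_-$. So $u^2w$ is integrable. The elements of $Y$ with this property form a subspace of codimension at most $K$ on which the form is positive. Hence $\ind Y\le K$.

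\medskip
\emph{Lower bound.} Let $H_\epsilon$ be the matrix with entries $H_\epsilon(i,j)=\sum_{\xi\in\Sigma}[u_iu_jw]_{\xi,\epsilon}$. A term of this sum is $O(\epsilon)$ unless $\xi=\xi_i=\xi_j$. If $\xi_i=\xi_j\in J$, then $s_i+s_j$ is even. Therefore
$$
\lim_{\epsilon\to0}\epsilon^{\eta_i+\eta_j}H_\epsilon(i,j)=\begin{cases}
-2/(\eta_i+\eta_j),&\xi_i=\xi_j\in J,\\
-1/(\eta_i+\eta_j),&\xi_i=\xi_j\notin J,\\
0,&\xi_i\ne\xi_j.\end{cases}
$$
For distinct positive $\eta_i$, the matrix $(1/(\eta_i+\eta_j))$ is the Gram matrix of the independent functions $e^{-\eta_it}$ in $L^2(0,\infty)$. The limit is thus negative definite, and we can fix $\epsilon$ so that $H_\epsilon$ is negative definite.

It remains to remove the contribution of $J_\epsilon$. Put
$$
q=(1-x^2)^L\tau^L\quad\text{or}\quad q=\frac{(x-1)^L\tau^L}{(1+x)^{M+L+L\deg\tau}},
$$
respectively. Then $qp(y)\in Y$ for every real polynomial $p$. The measure $\sigma=(q^2+\sum_j|qu_j|)w\,dx$ is finite on $J$. Since $y$ maps $J$ homeomorphically onto a bounded interval, the polynomials in $y$ are dense in $L^2(\sigma)$. The function equal to $u_i/q$ on $J_\epsilon$ and to $0$ elsewhere is bounded, so it is the limit in $L^2(\sigma)$ of polynomials $p_{i,n}(y)$.

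Let $v_{i,n}=qp_{i,n}(y)$. Both $\langle u_i,v_{j,n}\rangle$ and $\langle v_{i,n},v_{j,n}\rangle$ are ordinary integrals, and both tend to $\int_{J_\epsilon}u_iu_jw$. Consequently
$$
\langle u_i-v_{i,n},u_j-v_{j,n}\rangle\longrightarrow\langle u_i,u_j\rangle-\int_{J_\epsilon}u_iu_jw=H_\epsilon(i,j).
$$
For large $n$, the functions $u_i-v_{i,n}$ span a negative definite subspace of $Y$ of dimension $K$.
\end{proof}

\begin{theorem}\label{main}
Let $D_{\tau;a,b}$ be an exceptional operator with $a,b\notin\ZZ_-$. The number of its monic eigenpolynomials with norm less than or equal to zero is
$$
Z(\tau;(-1,1))+\kappa(a)+\kappa(b).
$$
\end{theorem}

\begin{proof}
The space $X\subset\tau^{-1}\RR[x]$ is invariant under $D$ and contains all the eigenfunctions $p/\tau$. By (\ref{triang}), $D$ is triangular in a basis of $X$ ordered by degree, and each real number occurs at most twice on the diagonal. Thus $X$ is the direct sum of generalized eigenspaces $E_\lambda$, each of dimension one or two. They are mutually orthogonal because $D$ is symmetric.

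The form is nondegenerate on $X$. Indeed, take $q$ as in the previous proof. If $u\in X$ is orthogonal to $q\RR[x]$, all the moments of the bounded function $uqw$ on $(-1,1)$ vanish, and so $u=0$. Hence the form is nondegenerate on every $E_\lambda$.

Next, $D(x-1)^s=2s(s+a)(x-1)^{s-1}+O((x-1)^s)$. Since $a\notin\ZZ_-$, a nonzero eigenfunction which is analytic at $1$ cannot vanish there. So for each eigenvalue there is at most one such eigenfunction up to a factor. In particular, each $E_\lambda$ contains exactly one eigenfunction $u=p/\tau$ with $p$ monic.

If $\dim E_\lambda=1$, then $\langle u,u\rangle\ne0$, and $\ind E_\lambda$ is $1$ or $0$ according as this number is negative or positive. If $\dim E_\lambda=2$, then $u=(D-\lambda)v$ for some $v\in E_\lambda$, and $\langle u,u\rangle=\langle v,(D-\lambda)u\rangle=0$. A nondegenerate plane with a null vector has index $1$. Therefore $\ind X=\sum_\lambda\ind E_\lambda$ is the number of nonpositive norms, and Lemma \ref{index} completes the proof.
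\end{proof}

\begin{corollary}\label{reg}
Under the same hypotheses, the weight (\ref{weight}) is regular if and only if all the eigenpolynomials have positive norm. In that case the monic eigenpolynomials form an orthogonal basis of the $L^2$ space of this weight.
\end{corollary}

\begin{proof}
The three terms in Theorem \ref{main} are nonnegative, and they all vanish exactly when the weight is regular. Then every $E_\lambda$ has dimension one, so the eigenpolynomials span $\tau X$. This space contains $\tau^2\RR[x]$ by Lemma \ref{local}, and $\tau^2\RR[x]$ is dense in $C[-1,1]$.
\end{proof}

\section{Darboux transforms}
From now on we use the notation of Section \ref{pairs}, and we write $D=D_{\Omega;a,b}$. Consider Crum's operator \cite{Cr}
\begin{equation}\label{A}
Au=(1+x)^{k_2}\frac{\Wr(\phi_1,\dots,\phi_k,u)}{\Wr(\phi_1,\dots,\phi_k)}.
\end{equation}
Its factorization is classical (see also \cite[Section 5]{Du}). We include the proof because we need to control the boundary terms.

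\begin{lemma}\label{crum}
There is a differential operator $B$ with the following properties.
\begin{enumerate}
\item The coefficients of $A$ and $B$ are real rational functions without poles at $\pm1$. Those of $\Omega A$ are polynomials.
\item $DA=AD_0$, $D_0B=BD$ and $BA=(-1)^k\Pi(D_0)$.
\item For $u\in\mathcal R^J_{\alpha,\beta}$ and $v\in\mathcal R^J_{a,b}$ we have $\langle Au,v\rangle_{a,b}=\delta^k\langle u,Bv\rangle_{\alpha,\beta}$, where $\delta$ is the sign of $1-x^2$ on $J$.
\item $B$ is injective on functions analytic at $1$.
\item For rational $u$, $\deg Au\le\deg u-k_1$. If $\ord_{-1}u<-|\beta|-k$, then $\ord_{-1}Au=\ord_{-1}u-k_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Assume the lemma for $\F$ and add one function $\phi_{k+1}$, with eigenvalue $\mu$. A hat marks the objects of the enlarged pair. Put $r=1$ if the new element belongs to the first set, and $r=1+x$ if it belongs to the second. Then $\hat w=|1-x^2|w/r^2$.

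The function $\phi=A\phi_{k+1}$ satisfies $D\phi=\mu\phi$. By (\ref{omega}) it equals $\hat\Omega/\Omega$ in the first case and $(1+x)^{-b}\hat\Omega/\Omega$ in the second. Define
$$
A_1u=r\phi\,(u/\phi)',\qquad B_1v=-\frac1{w\phi}\Big(\frac{(1-x^2)w\phi v}{r}\Big)'.
$$
These operators have rational coefficients, which are the same on both intervals. They have no poles at $\pm1$, since $\Omega(\pm1)\hat\Omega(\pm1)\ne0$. Comparing kernels and leading coefficients gives $\hat A=A_1A$. We put $\hat B=BB_1$. By (\ref{omega}) and (\ref{A}), the coefficients of $\hat\Omega\hat A$ can have a finite pole only at $-1$, so they are polynomials. This proves part 1.

Let $\psi=\chi_{a,b}\phi$. After conjugation as in (\ref{liou}), $A_1$ and $B_1$ become $-\psi\partial_\theta\psi^{-1}$ and $\psi^{-1}\partial_\theta\psi$. Hence $B_1A_1=D-\mu$, and reversing the factors adds $-2\partial_\theta^2\log\psi$ to the potential. Since $\partial_\theta^2\log(1\pm x)=-1/(1\pm x)$, this additional term is
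$$
\frac{a+1/2}{1-x}+\frac{\pm b+1/2}{1+x}-2\partial_\theta^2\log\frac{\hat\Omega}{\Omega},
$$
with the upper sign in the first case. By (\ref{liou}), $A_1B_1=D_{\hat\Omega;a+1,b\pm1}-\mu=\hat D-\mu$. Part 2 follows.

In the first case $A_1$ lowers the degree by at least one, $B_1$ raises it by at most one, and $\hat\rho=\rho+1$. In the second case neither operator raises the degree, and $\hat\rho=\rho$. So $A_1$ and $B_1$ map the corresponding spaces $\mathcal R^J$ into each other. We have
$$
\delta(A_1u)v\hat w-u(B_1v)w=\Psi',\qquad\Psi=(1-x^2)wuv/r .
$$
The exponents of $\Psi$ at $1$ lie in $a+1+\NN$. For $J=(-1,1)$, its exponents at $-1$ lie in $b+1+\NN$ or $\hat b+1+\NN$. None of them is zero. For $J=(1,\infty)$, the degree conditions give $\Psi\to0$ at infinity. Now (\ref{parts}) proves part 3.

The kernel of $B_1$ is spanned by $r/((1-x^2)w\phi)$. Its exponent at $1$ is $-a-1\notin\NN$, which proves part 4.

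Finally, near $-1$ we have $A_1=\partial_x+O(1)$ in the first case and $A_1=(1+x)\partial_x+b+O(1+x)$ in the second. Together with the degree estimates above, this proves part 5.
\end{proof}

We also need the effect of the reflection $x\mapsto-x$. Put
$$
\F^*=(F_1,F_2^*),\qquad F_2^*=\{\ell-1-f:0\le f<\ell,\ f\notin F_2\}.
$$
The pair $\F^*$ has the same $\ell$, and it satisfies (\ref{H}) with parameters $\beta-\ell$ and $\alpha+\ell$. The next lemma is a case of the known invariance under shifts of Maya diagrams (\cite{Ta}, \cite[Section 4]{Bo}).

\begin{lemma}\label{refl}
$\Omega_\F^{\alpha,\beta}(-x)$ is a nonzero multiple of $\Omega_{\F^*}^{\beta-\ell,\alpha+\ell}(x)$.
\end{lemma}

\begin{proof}
If $F_2=\emptyset$, use $P_n^{\alpha,\beta}(-x)=(-1)^nP_n^{\beta,\alpha}(x)$. Otherwise, carry out the steps of the previous proof for the functions $(1+x)^{-\beta}P_f^{\alpha,-\beta}$, $0\le f<\ell$, taking first $f\in F_2$ and last $f=0$. These functions span $(1+x)^{-\beta}$ times the polynomials of degree less than $\ell$. So the final $\Omega$ is a nonzero constant, and the final operator is $D_1=D_{1;\alpha+\ell,\beta-\ell}$. The product of all the steps and its formal adjoint are
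$$
A''A'=(1+x)^{\ell-\beta}\partial_x^\ell(1+x)^\beta,\qquad B'B''=(-1)^\ell(1-x)^{-\alpha}\partial_x^\ell(1-x)^{\alpha+\ell},
$$
where $A'$ and $B'$ collect the steps with $f\in F_2$.

The kernel of $B'B''$ has the basis $\psi_j=(1-x)^{-\alpha-\ell}P_j^{-\alpha-\ell,\beta-\ell}$, $0\le j<\ell$. These are eigenfunctions of $D_1$ with the distinct eigenvalues $(\ell-1-j+d)^2$. The subspace $\ker B''$ has dimension $\ell-k_2$ and is annihilated by
$$
A''B''=\prod_{0\le f<\ell,\ f\notin F_2}\big(D_1-(f+d)^2\big).
$$
It is therefore spanned by the $\psi_j$, $j\in F_2^*$. The leading coefficient of $B''$ is $\pm(1-x)^{\ell-k_2}$. Hence $\pm B''$ is the mirror image of the operator (\ref{A}) for the pair $(\emptyset,F_2^*)$ and the parameters $\beta-\ell$, $\alpha+\ell$.

By the intertwining relations, the second order operators for $(\emptyset,F_2)$ and $(\emptyset,F_2^*)$ are mirror images as well. For $f\in F_1$, the functions $A'P_f^{\alpha,\beta}$ and $B''P_f^{\alpha+\ell,\beta-\ell}$ are proportional, since they are eigenfunctions with the same eigenvalue and are analytic at $1$. So the remaining $k_1$ steps lead to the same operator $D$ in both constructions. Finally, the double poles of $D$ determine the zeros of $\Omega$ and their multiplicities.
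\end{proof}

\section{Admissibility and zeros in the interval of orthogonality}
Up to sign, the polynomials constructed in \cite[Section 5]{Du} are
$$
Q_n=\Omega\,AP_n^{\alpha,\beta},\qquad n\in\NN\setminus F_1 .
$$
In that paper they are indexed by their degree.

\begin{theorem}\label{inner}
Assume (\ref{H}). Then $D$ is exceptional, and
$$
Z(\Omega_\F^{\alpha,\beta};(-1,1))=\#\{n\in\NN:\HH_\F^{\alpha,\beta}(n)<0\}-\kappa(\alpha+k)-\kappa(\beta+k_1-k_2).
$$
\end{theorem}

\begin{proof}
Write $P_n=P_n^{\alpha,\beta}$. The finite part $\langle P_n,P_n\rangle_{\alpha,\beta}$ is analytic in $\alpha,\beta\in\CC\setminus\ZZ_-$. It is therefore given by the classical formula \cite[(4.3.3)]{Sz}, and it is not zero. Parts 2 and 3 of Lemma \ref{crum} give
\begin{equation}\label{norm}
\langle AP_n,AP_n\rangle_{a,b}=(-1)^k\Pi((n+c)^2)\langle P_n,P_n\rangle_{\alpha,\beta}=\frac{2^{\alpha+\beta+1}}{n!}\HH_\F^{\alpha,\beta}(n).
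\end{equation}
For $n\notin F_1$ this is not zero, so $Q_n$ is an eigenpolynomial with eigenvalue $(n+c)^2$. Since $\rho=c+k_1$ and $\deg AP_n\ge-\deg\Omega$, formula (\ref{triang}) gives $\deg AP_n=n-k_1$ for large $n$. Hence $D$ is exceptional.

We must check that there are no further eigenpolynomials. Let $v=p/\Omega$ be an eigenfunction. By Lemma \ref{crum}, $Bv$ is a nonzero rational eigenfunction of $D_0$ without poles at $\pm1$. Since $D_0$ has no other finite singular points, $Bv$ is a polynomial, and hence a multiple of some $P_n$. Then $\langle AP_n,v\rangle_{a,b}=\langle P_n,Bv\rangle_{\alpha,\beta}\ne0$, so $n\notin F_1$. The functions $v$ and $AP_n$ have the same eigenvalue and are analytic at $1$. Thus $p$ is a multiple of $Q_n$.

The formula now follows from (\ref{norm}) and Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{conj}
Assume (\ref{H}). The following conditions are equivalent.
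\begin{enumerate}
\item $\alpha$, $\beta$ and $\F$ are Jacobi admissible.
\item $\alpha+k>-1$, $\beta+k_1-k_2>-1$, and $\Omega_\F^{\alpha,\beta}$ has no zeros in $[-1,1]$.
\end{enumerate}
When they hold, the polynomials $Q_n$, $n\in\NN\setminus F_1$, are a complete orthogonal system for the weight (\ref{weight}) with $\tau=\Omega_\F^{\alpha,\beta}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{inner} and its proof with Corollary \ref{reg}.
\end{proof}

For example, let $\alpha,\beta\in(-2,-1)$ with $\alpha+\beta>-3$, and let $F_2=\emptyset$. Let $F_1$ consist of $2$ and any number of disjoint pairs $\{f,f+1\}$ with $f\ge3$. The quotient in (\ref{adm}) is negative exactly for $n=0,1$, and so is the product over $F_1$. These data are therefore admissible, and the weight is regular. None of them satisfies the condition $\alpha+\beta+s_\F+1>0$ of \cite{Du}.

As a second example, let $F_1=\{f_1<\dots<f_k\}$, $F_2=\emptyset$ and $\alpha,\beta>-1$, $\alpha+\beta\ne-1$. Theorem \ref{inner} gives
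$$
Z(\Omega;(-1,1))=\sum_{j=1}^k(-1)^{k-j}(f_j-j+1).
$$
This is the formula of \cite{GG}, now free of its nondegeneracy hypothesis. The weights in (\ref{Z}) cannot be omitted. If $\alpha=\beta$ and $F_1=\{1,3,5\}$, then $\Omega$ is a multiple of $x^6$ and the sum equals $2$.

\section{Zeros outside the interval of orthogonality}
For $\beta\notin\ZZ$ define
\begin{align*}
\mathcal N_\F(\alpha,\beta)={}&\#\{n\in\NN:n+c<0,\ \Gamma(n+\alpha+1)\Gamma(-\beta-n)\Pi((n+c)^2)<0\}\\
&+\#\{n\in\NN:n+d<0,\ \Gamma(n+\alpha+1)\Gamma(\beta-n)\Pi((n+d)^2)<0\}.
\end{align*}
For $\beta\in\ZZ$, let $\mathcal N_\F(\alpha,\beta)$ be the value of $\mathcal N_\F(\alpha,\beta-\epsilon)$ for small $\epsilon>0$.

\begin{theorem}\label{outer}
Assume (\ref{H}). Then
\begin{align*}
Z(\Omega_\F^{\alpha,\beta};(1,\infty))&=\mathcal N_\F(\alpha,\beta)-\kappa(\alpha+k),\\
Z(\Omega_\F^{\alpha,\beta};(-\infty,-1))&=\mathcal N_{\F^*}(\beta-\ell,\alpha+\ell)-\kappa(\beta+k_1-k_2).
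\end{align*}
\end{theorem}

\begin{proof}
Since $F_2^*$ has $\ell-k_2$ elements, the second formula follows from the first and Lemma \ref{refl}. Take $J=(1,\infty)$ and an integer $M>|\alpha|+|\beta|+k+1$. By Lemma \ref{index}, it is enough to prove that $\ind X_{M+k_1}=\mathcal N_\F(\alpha,\beta)$. Put $e_s=(2/(1+x))^s$ and $h=M-c$, so that $h>\max(|c|,|d|)$.

\medskip
\emph{Step 1. The functions $Ae_s$, $s\ge M$, are a basis of $X_{M+k_1}$.}
We have $D^jAe_s=AD_0^je_s$, and $\Omega A$ has polynomial coefficients. Hence $Ae_s\in\LL_\zeta$ at every zero $\zeta$ of $\Omega$. By part 5 of Lemma \ref{crum}, $Ae_s$ belongs to $X_{M+k_1}$ and has order $-s-k_1$ at $-1$. In particular, these functions are independent.

The elements of $X_{M+k_1}$ of order at least $-n-k_1$ at $-1$ are the functions
$$
\frac{p}{\Omega\,(1+x)^{n+k_1}},\qquad\deg p\le\deg\Omega+n-M,
$$
which lie in every $\LL_\zeta$. By Lemma \ref{local} this imposes $\deg\Omega$ linear conditions on finitely many Taylor coefficients of $p$. For large $n$ they are independent, by Hermite interpolation. The space they define is invariant under complex conjugation, so its real elements form a space of dimension $n-M+1$. It is thus spanned by $Ae_M,\dots,Ae_n$.

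\medskip
\emph{Step 2. Reduction to a moment functional.}
A direct computation gives $((s-c)^2-D_0)e_s=s(s-\beta)e_{s+1}$. Therefore $e_{M+j}=p_j(D_0)e_M$, where $p_j$ is the polynomial of degree $j$ defined by
$$
p_j(z^2)=\frac{(h+z)_j(h-z)_j}{(M)_j(M-\beta)_j}.
$$
By Step 1, $p\mapsto Ap(D_0)e_M$ is a bijection from $\RR[t]$ onto $X_{M+k_1}$. Put $\Lambda(p)=\langle p(D_0)e_M,e_M\rangle_{\alpha,\beta}$. Lemma \ref{crum}, with $\delta=-1$, and the symmetry of $D_0$ give
$$
\langle Ap(D_0)e_M,Ap(D_0)e_M\rangle_{a,b}=\Lambda(\Pi p^2).
$$
So we have to find the index of the quadratic form $\Lambda(\Pi p^2)$ on $\RR[t]$.

\medskip
\emph{Step 3. Computation of $\Lambda$ when $\beta,\alpha-\beta\notin\ZZ$.}
Euler's beta integral, continued analytically in $\alpha$, gives
\begin{equation}\label{mom}
\Lambda(p_j)=\fp\int_1^\infty e_{2M+j}\,w_{\alpha,\beta}=2^{\alpha+\beta+1}\frac{\Gamma(c+d)\Gamma(2h+j)}{\Gamma(2h+c+d+j)}.
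\end{equation}
Let
$$
G(z)=\frac{\Gamma(h\pm z)^2\,\Gamma(c\pm z)\Gamma(d\pm z)}{\Gamma(\pm2z)},\qquad C=\frac{\Gamma(M)^2\Gamma(M-\beta)^2}{2^{\alpha+\beta+1}}>0 .
$$
Apply (\ref{wilson}) with the parameters $h+j,h,c,d$, noting that $h+c=M$ and $h+d=M-\beta$. Comparison with (\ref{mom}) shows that
$$
C\Lambda(p)=\frac1{4\pi i}\int_{\mathcal C}p(z^2)G(z)\,dz
$$
for $p=p_j$, and hence for every polynomial $p$.

We move $\mathcal C$ to the imaginary axis. It crosses the negative points of $c+\NN$ and $d+\NN$ and their opposites, all of which are simple poles of the even function $G$. We obtain
\begin{align}\label{rep}
C\Lambda(p)={}&\frac1{2\pi}\int_0^\infty p(-y^2)G(iy)\,dy\\
\nonumber&+\sum_{n+c<0}\omega_n(c,d)\,p((n+c)^2)+\sum_{n+d<0}\omega_n(d,c)\,p((n+d)^2),
\end{align}
where $\omega_n(c,d)=-\operatorname{Res}_{z=c+n}G(z)$, that is,
$$
\omega_n(c,d)=\frac{(-1)^n\Gamma(h+c+n)^2\Gamma(h-c-n)^2}{n!\,(2c+n)_n\,\Gamma(-2c-2n)}\;\Gamma(n+c+d)\Gamma(d-c-n).
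$$
The quotient is positive when $n+c<0$. Also $c+d=\alpha+1$ and $c-d=\beta$. Thus the discrete part of the functional $p\mapsto\Lambda(\Pi p)$ consists of masses at distinct positive points, and exactly $\mathcal N_\F(\alpha,\beta)$ of them are negative. Its quadratic form has index $\mathcal N_\F(\alpha,\beta)$.

\medskip
\emph{Step 4. The remaining parameters.}
If $\beta$ or $\alpha-\beta$ is an integer, we write (\ref{rep}) for $\beta-\epsilon$, apply it to $\Pi p$, and let $\epsilon\to0^+$. The left hand side is continuous in $\epsilon$, by (\ref{mom}). Since $c\notin-\NN$ and $d$ increases with $\epsilon$, the ranges of summation are constant for small $\epsilon\ge0$. The integral converges by dominated convergence: near $y=0$, both $\Gamma(c+iy)$ and $\Gamma(d+iy)/\Gamma(2iy)$ stay bounded, and at infinity Stirling's formula gives $G(iy)=O(e^{-y})$ uniformly.

By (\ref{H}), a negative point of $(c+\NN)\cup(d+\NN)$ is never equal to $-(f+c)$ with $f\in F_1$, nor to $-(f+d)$ with $f\in F_2$. So at $\epsilon=0$ the polynomial $\Pi$ vanishes at a mass point only if this point is the limit of one at which $\Pi$ vanishes for all $\epsilon$.

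Now $\omega_n$ has a finite nonzero limit unless its mass point merges with a point of the other sum. If two points merge, their distance is of exact order $\epsilon$, and the two numbers $\omega_n$ have simple poles at $\epsilon=0$. Their sum stays bounded, being a multiple of the integral of $G$ over a fixed small circle. There are two possibilities for the common limit point $t_0$.
\begin{itemize}
\item If $\Pi(t_0)\ne0$, the two masses have opposite signs. Their contribution tends to $C_0p(t_0)+C_1p'(t_0)$ with $C_1\ne0$, whose quadratic form has index $1$.
\item If $\Pi(t_0)=0$, this zero is simple. One mass is zero for all $\epsilon$. The other is multiplied by a value of $\Pi$ of exact order $\epsilon$, so it has a finite nonzero limit.
\end{itemize}
Values and derivatives of a polynomial at distinct points are independent. Hence the discrete part of the limit has index $\mathcal N_\F(\alpha,\beta)$ in this case too.

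\medskip
\emph{Step 5. The continuous part does not change the index.}
The weight $\Pi(-y^2)G(iy)$ is nonnegative, so the index of $\Lambda(\Pi p^2)$ is at most that of the discrete part.

Conversely, let $v$ be the product of $(t-t_0)^2$ over the mass points $t_0>0$. For any polynomial $r$, replacing $p$ by $p-vr$ does not affect the discrete part. The even weight $v(-y^2)^2\Pi(-y^2)G(iy)$ on $\RR$ decays exponentially, so polynomials are dense in its $L^2$ space. The even function $p(-y^2)/v(-y^2)$ can therefore be approximated there by even polynomials $r(-y^2)$. This makes the continuous part of $\Lambda(\Pi(p-vr)^2)$ as small as we wish. Doing so for a basis of a subspace on which the discrete part is negative definite gives the opposite inequality.
\end{proof}

For instance, if $|\beta|\le\alpha+1$ then $c,d\ge0$, and $\Omega_\F^{\alpha,\beta}$ has no zeros in $(1,\infty)$ for any $\F$ satisfying (\ref{H}).

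For $\F=(\{n\},\emptyset)$, Theorems \ref{inner} and \ref{outer} count the real zeros of $P_n^{\alpha,\beta}$, which is the case of Hilbert and Klein. For $n\ge1$, $n\notin F_1$, we have $Q_n=\pm\Omega^{\alpha,\beta}_{(F_1\cup\{n\},F_2)}$. The two theorems therefore also count the real zeros of the exceptional Jacobi polynomials themselves in each of the three intervals.

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 34C10, 46C20.

\noindent\textit{Key words and phrases}: Exceptional Jacobi polynomials. Admissibility. Zeros of Wronskians. Indefinite inner products.

\end{document}
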